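\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bag}{\mathsf{bag}}
\newcommand{\adh}{\mathsf{adh}}
\newcommand{\lca}{\mathsf{lca}}
\newcommand{\dir}{\mathsf{dir}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\children}{\mathsf{children}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Simple Linear-Space Connectivity Oracle\\ Under Vertex Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short construction of a deterministic connectivity oracle for up to
$k$ vertex failures in a graph with $n$ vertices and $m$ edges. It occupies
$O(k^2n)$ words, processes a failure set in $O(k^4)$ time, answers a query in
$O(k)$ time, and is built in $k^{O(k^2)}n+O(m+k^3n\log n)$ time.

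These bounds imply both the main theorem and the optimal-query tradeoff of Li,
Long, Pidugu, Saranurak and Wang~\cite{LLPSW26}, and they answer the question
of those authors about exactly linear space.

As in their work, the starting point is Korhonen's unbreakable decomposition.
We replace the machinery built on it by one notion, a \emph{summary} of a part
of the decomposition, and two operations on summaries: taking a union, and
running a truncated breadth-first search.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{connectivity oracle under vertex failures} stores an undirected graph
so that, once a few vertices have been deleted, it can tell which of the others
are still connected. This paper concerns oracles whose running time depends on
the number of deleted vertices and not on the size of the graph.

\paragraph{Problem.}
There are three operations.
\begin{itemize}
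\item \textbf{Preprocess:} receive a graph $G=(V,E)$ with $n$ vertices and $m$
edges, and an integer $k$.
\item \textbf{Update:} receive a set $S$ of at most $k$ failed vertices, which
replaces the previous one.
\item \textbf{Query:} report whether two given vertices lie in the same
component of $G\setminus S$.
\end{itemize}

\paragraph{Updates that depend on $n$.}
The work of Duan and Pettie~\cite{DP20}, Long and Saranurak~\cite{LS22}, Long
and Wang~\cite{LW24}, and Bhattacharya, Farokhnejad, Saranurak and
Wang~\cite{BFSW26} has led to $\widetilde O(m)$ space, $\widetilde O(km)$
preprocessing time, $\widetilde O(k^2)$ update time and $O(k)$ query time, where
$\widetilde O$ suppresses powers of $\log n$. Kosinas~\cite{Kos23} found an
elementary oracle, based on depth-first search, with $O(k^4\log n)$ update time.

\paragraph{Updates that do not depend on $n$.}
Van den Brand and Saranurak~\cite{BS19} removed the dependence on $n$ using
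randomization and quadratic space. Pilipczuk, Schirrmacher, Siebertz,
Toru\'nczyk and Vigny~\cite{PSSTV22} removed it deterministically using
unbreakable decompositions, with either quadratic space or time doubly
exponential in $k$. Li, Long, Pidugu, Saranurak and Wang~\cite{LLPSW26} then
obtained near-linear space together with $\poly(k)$ time. Their main theorem
(Theorem~1.1 there) gives $O(k^2n\alpha_c(n))$ space, where $\alpha_c$ is a
function of the inverse Ackermann hierarchy, $O(k^4)$ update time and $O(k^3)$
query time, after
\[
k^{O(k^2)}n+O(m+k^3n\log^2n+k^6n\log n)
\]
preprocessing time. Their Theorem~1.2 lowers the query time to $O(k)$, at the
cost of $O(k^6)$ update time and $2^{O(k^2)}n$ additional space.

\paragraph{Our results.}
We give a simpler proof of both theorems, by a single oracle that is at least
as good as each of them in every parameter (Table~\ref{tbl}).

\begin{theorem}[Main theorem]\label{thm:main}
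Connectivity under at most $k$ vertex failures admits a deterministic oracle
with $O(k^2n)$ space, $k^{O(k^2)}n+O(m+k^3n\log n)$ preprocessing time,
$O(k^4)$ update time and $O(k)$ query time.
\end{theorem}

The third open problem of~\cite{LLPSW26} asks for $O_k(n)$ space with
near-linear preprocessing and $\poly(k)$ update and query time.
Theorem~\ref{thm:main} provides this.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Space & Preprocessing & Update & Query\\
\hline\hline
\cite{BS19} (randomized) & $O(n^2)$ & $O(n^\omega)$ & $O(k^\omega)$ & $O(k^2)$\\
\hline
\cite{PSSTV22} & $2^{2^{O(k)}}n$ & $2^{2^{O(k)}}mn^2$ & $2^{2^{O(k)}}$ & $2^{2^{O(k)}}$\\
 & $\poly(k)\,n^2$ & $2^{O(k\log k)}\poly(n)$ & $\poly(k)$ & $\poly(k)$\\
\hline
\cite{LLPSW26} & $O(k^2n\alpha_c(n))$ & $k^{O(k^2)}n+O(m)+\widetilde O(k^6n)$ & $O(k^4)$ & $O(k^3)$\\
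 & $2^{O(k^2)}n+O(k^2n\alpha_c(n))$ & $k^{O(k^2)}n+O(m)+\widetilde O(k^6n)$ & $O(k^6)$ & $O(k)$\\
\hline
\textbf{Theorem~\ref{thm:main}} & $O(k^2n)$ & $k^{O(k^2)}n+O(m+k^3n\log n)$ & $O(k^4)$ & $O(k)$\\
\hline
\end{tabular}
\caption{Oracles for general $k$ whose update time is independent of $n$. The
matrix multiplication exponent is denoted by $\omega$.}
\label{tbl}
\end{table}

\paragraph{Techniques.}
We import Korhonen's decomposition theorem~\cite{Kor25}, sparse connectivity
certificates, and constant-time ancestor queries in trees. All three are also
used in~\cite{LLPSW26}, and everything else is proved here. We do not need the
decomposition to be regular, strongly unbreakable, or of logarithmic height. We
also dispense with the auxiliary oracle used in preprocessing, the inverse
Ackermann shortcuts, the dynamic program over profiles, the exponential look-up
tables, the patch sets, and the four-case query algorithm of~\cite{LLPSW26}.

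Much of the outline is inherited. Cutting the decomposition at a set of nodes
closed under lowest common ancestors, and searching locally inside bags, are due
to~\cite{PSSTV22}. Composing torsos along shortcuts is due to~\cite{LLPSW26}.
Two-hop shortcuts through centroids are classical~\cite{AS87,Cha87}, and
packing separator information into words was used for reachability in graphs of
bounded treewidth~\cite{CIP16}. The query algorithm is that of
Kosinas~\cite{Kos23}. Our contribution is the relaxed notion of a summary and
the routine that shrinks one (Lemma~\ref{lem:shrink}), which together serve for
both preprocessing and updates.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelims}
fixes notation. Section~\ref{sec:prep} builds the data structure.
Section~\ref{sec:ops} describes its operations and completes the proof.
Section~\ref{sec:open} lists what remains open.

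\section{Overview}\label{sec:overview}

\paragraph{Summaries.}
The oracles of~\cite{PSSTV22,LLPSW26} represent a part of the graph by its
\emph{torso}, which records exactly which boundary vertices are joined by a path
through that part. Exactness is costly, and we do not need it. A summary must
retain every connection made inside the part, but it may also report connections
that exist only in the whole graph. This freedom lets us stop a search after
$O(k)$ vertices. If two searches in one unbreakable bag both get that far, their
sources are connected in the whole graph, and we simply join them by an edge.

\paragraph{Updates.}
Any $O(k)$ vertices cut the decomposition tree into $O(k)$ parts. Each part is
either a subtree with some children of its root pruned off, or a segment between
a node and one of its descendants. The first kind is summarized by truncated
searches. For the second kind we store $O(\log n)$ summaries per node. Each has
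only $O(k^2)$ \emph{bits}, so together they fit in $O(k^2)$ words. The union of
the summaries of all parts is a graph on $O(k^2)$ vertices, whose components we
compute directly.

\paragraph{Queries.}
Queries never look at the decomposition. Using a depth-first search forest, a
query either identifies the component of a vertex outright, or connects the
vertex to the parent of a failed vertex. The update therefore only has to group
these at most $k$ parents into components.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graphs.}
Graphs are simple and undirected, and parallel edges are merged when we take a
union. We assume $1\le k\le n$. A \emph{failure set} is a set $S\subseteq V$ with
$|S|\le k$. We use a word RAM with $\Theta(\log n)$-bit words and count space in
words. Membership in a temporary vertex set is tested by flags, which are
cleared after use.

Nagamochi and Ibaraki~\cite{NI92} compute in $O(n+m)$ time a spanning subgraph
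with at most $(k+1)n$ edges in which the ends of each discarded edge are joined
by $k+1$ internally disjoint paths. Passing to this subgraph changes the answer
to no query, so from now on $G$ has $O(kn)$ edges.

\paragraph{Trees.}
In a rooted tree $T$, let $T(x)$ be the set of descendants of $x$, including
$x$, and let $T(Z)=\bigcup_{z\in Z}T(z)$. After linear preprocessing, lowest
common ancestors~\cite{HT84} and the ancestor of a node at a given
depth~\cite{BF04} can be found in constant time. So we can also test ancestry,
and find the child $\dir(x,y)$ of $x$ that is an ancestor of a given strict
descendant $y$, in constant time.

\paragraph{Unbreakable decompositions.}
A \emph{tree decomposition} of $G$ is a tree $T$ with root $r$ and sets
$\bag(x)\subseteq V$ for $x\in V(T)$, such that every edge lies within some bag,
and the nodes whose bags contain any given vertex $v$ form a nonempty subtree.
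Let $x_v$ be the highest node of that subtree. The \emph{adhesion} $\adh(x)$ is
the intersection of $\bag(x)$ with the bag of the parent of $x$, and
$\adh(r)=\emptyset$. Thus each $v\in\bag(x)$ satisfies $x_v=x$ or $v\in\adh(x)$.
A \emph{separation} is a pair $(A,A')$ with $A\cup A'=V$ and no edge between
$A\setminus A'$ and $A'\setminus A$.

\begin{theorem}[Korhonen~\cite{Kor25}]\label{thm:kor}
A deterministic algorithm computes in $k^{O(k^2)}n+O(m)$ time a tree
decomposition of $G$ in which every adhesion has at most $k$ vertices, and no
bag has more than $k$ vertices in each of $A$ and $A'$ for any separation
$(A,A')$ with $|A\cap A'|\le k$.
\end{theorem}

This is the $(k+1)$-lean decomposition of~\cite{Kor25}. If $C$ is a component of
$G\setminus S$, then $(C\cup S,V\setminus C)$ is a separation whose sides meet in
$S$. This gives the only form of unbreakability that we use:
\begin{itemize}
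\item[(U)] For each failure set $S$ and node $x$, at most one component of
$G\setminus S$ has more than $k$ vertices in $\bag(x)$.
\end{itemize}
We contract into its parent every node whose bag is contained in the parent's
bag. The remaining bags and adhesions do not change. Every non-root node now
equals $x_v$ for some $v$, so $T$ has at most $n+1$ nodes and the bags have total
size $O(kn)$.

\paragraph{Regions.}
Assign each edge $uv$ of $G$ to the deeper of $x_u$ and $x_v$, whose bag contains
both ends. Let $G_x$ be the graph on $\bag(x)$ formed by the edges assigned to
$x$. A \emph{region} is a set $R\subseteq V(T)$. Put $G_R=\bigcup_{x\in R}G_x$
and $V_R=\bigcup_{x\in R}\bag(x)$. The \emph{boundary} $\partial R$ consists of
the vertices of $V_R$ that also occur in a bag outside $R$. Equivalently, it is
the union of the adhesions on the tree edges with exactly one end in $R$. Two
kinds of region will matter:
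\begin{itemize}
\item the \emph{pruned subtree} $T(x)\setminus T(Z)$, for
$Z\subseteq\children(x)$, whose boundary $\adh(x)\cup\bigcup_{z\in Z}\adh(z)$
lies in $\bag(x)$;
\item the \emph{segment} $T(x)\setminus T(y)$, for a strict descendant $y$ of
$x$, whose boundary is $\adh(x)\cup\adh(y)$.
\end{itemize}

\section{Preparing the oracle}\label{sec:prep}

\subsection{Summaries}

\begin{definition}
Let $R$ be a region and $\partial R\subseteq B\subseteq V_R$. A graph $H$ with
vertex set $B$ is a \emph{summary of $R$ on $B$} if, for every failure set $S$
with $S\cap V_R\subseteq B$ and all $u,v\in B\setminus S$,
\begin{itemize}
\item[(a)] if $u,v$ are connected in $G_R\setminus S$, then they are connected
in $H\setminus S$;
\item[(b)] if $u,v$ are connected in $H\setminus S$, then they are connected in
$G\setminus S$.
\end{itemize}
\end{definition}

Note that (b) refers to $G$ and not to $G_R$. For $R=V(T)$ these graphs
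coincide, so a summary of $V(T)$ describes connectivity exactly. The graph $G_x$
is a summary of $\{x\}$ on $\bag(x)$. All other summaries come from these by the
next two lemmas.

\begin{lemma}[Gluing]\label{lem:glue}
Let $R_1,\dots,R_p$ be disjoint regions, and let $H_i$ be a summary of $R_i$ on
$B_i$. Then $H=\bigcup_iH_i$ is a summary of $R=\bigcup_iR_i$ on
$B=\bigcup_iB_i$.
\end{lemma}

\begin{proof}
We have $\partial R\subseteq\bigcup_i\partial R_i\subseteq B\subseteq V_R$. For
$j\ne i$ we have $V_{R_i}\cap V_{R_j}\subseteq\partial R_i\subseteq B_i$, and
therefore $B\cap V_{R_i}=B_i$. Let $S$ be a failure set with
$S\cap V_R\subseteq B$. Then $S\cap V_{R_i}\subseteq B_i$, so (a) and (b) hold
for each $H_i$ with this $S$.

Every edge of $H\setminus S$ belongs to some $H_i\setminus S$, which gives (b).
For (a), take a $u$--$v$ path in $G_R\setminus S$ and cut it at the vertices of
$B$. A vertex outside $B$ lies in only one set $V_{R_i}$. Hence each piece lies
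in a single $G_{R_i}$ and has its ends in $B_i$. These ends are connected in
$H_i\setminus S$.
\end{proof}

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $H$ be a summary of $R$, given by adjacency lists, such that $V(H)$ lies in
one bag or has at most $3k$ vertices. Given $B$ with
$\partial R\subseteq B\subseteq V(H)$, we can compute a summary of $R$ on $B$ in
$O(k^2|B|+|B|^2)$ time.
\end{lemma}

\begin{proof}
From each $a\in B$, run a breadth-first search in $H$ that may find other
vertices of $B$ but never scans their edges. Stop it as soon as it has found
$3k+1$ vertices, counting $a$, and in that case call $a$ \emph{big}. Every edge
scanned has both ends among the vertices found, so a search takes $O(k^2)$ time.
Define a graph $H'$ on $B$ by joining two distinct vertices if one was found by
the search from the other, or if both are big. The time bound follows.

Let $S$ be a failure set with $S\cap V_R\subseteq B$. As $B\subseteq V(H)$,
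properties (a) and (b) hold for $H$ with this $S$. We verify them for $H'$.

(a) Suppose $u,v\in B\setminus S$ are connected in $G_R\setminus S$. Take a
$u$--$v$ path in $H\setminus S$ and cut it at the vertices of $B$. Let $a,b$ be
the ends of a piece. If one of them is not big, its search ran to completion and
found the other. Otherwise both are big. In either case $ab$ is an edge of
$H'\setminus S$.

(b) Let $ab$ be an edge of $H'\setminus S$. The search from $a$ scans only $a$
and vertices of $V_R\setminus B$, and none of these is in $S$. So every vertex
outside $S$ that it finds is connected to $a$ in $H\setminus S$, and hence in
$G\setminus S$. The same holds for $b$. We are done unless $a$ and $b$ are both
big. In that case $|V(H)|>3k$, so $V(H)$ lies in one bag. The components of $a$
and $b$ in $G\setminus S$ each contain at least $3k+1-|S|>k$ vertices of this
bag. By (U), they are the same component.
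\end{proof}

\subsection{Pruned subtrees}

\begin{lemma}\label{lem:pruned}
In $O(k^3n\log n)$ time we can build a structure of size $O(k^2n)$ that does the
following. Given a node $x$, a set $Z\subseteq\children(x)$, and a set
$B\subseteq\bag(x)$ containing the boundary of $T(x)\setminus T(Z)$, it returns a
summary of $T(x)\setminus T(Z)$ on $B$ in $O(k^2|Z|+k^2|B|+|B|^2)$ time.
\end{lemma}

\begin{proof}
We process $T$ bottom-up, computing for each node $x$ a summary $Q_x$ of $T(x)$
on $\adh(x)$. Suppose this has been done for the children of $x$. By
Lemma~\ref{lem:glue},
\[
H_{x,Z}=G_x\cup\bigcup_{z\in\children(x)\setminus Z}Q_z
\]
is a summary of $T(x)\setminus T(Z)$ on $\bag(x)$. We store $H_{x,\emptyset}$
with doubly linked adjacency lists. Each edge has a counter, equal to the number
of graphs in the union that contain it, and each edge of each $Q_z$ points to its
copy in $H_{x,\emptyset}$. Any $v\in\bag(x)$ can be located in this graph in
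$O(k)$ time, by a pointer kept with $v$ if $x_v=x$, and by scanning $\adh(x)$
otherwise.

To serve a request, decrement the counters of the edges of $Q_z$ for all
$z\in Z$, and unlink the edges whose counter reaches zero. This produces
$H_{x,Z}$ in $O(k^2|Z|)$ time. Apply Lemma~\ref{lem:shrink} and then undo the
changes. The request $Z=\emptyset$, $B=\adh(x)$ yields $Q_x$ in $O(k^3)$ time.

The graphs $G_x$ and $Q_x$ have total size $O(k^2n)$. Locating the ends of their
edges takes $O(k^3n)$ time, and merging parallel edges by sorting takes
$O(k^2n\log n)$ time.
\end{proof}

\subsection{Segments}

In this subsection, a summary of a segment is always on its boundary.

\begin{lemma}\label{lem:segment}
In $O(k^3n\log n)$ time we can build a structure of size $O(k^2n)$ that returns a
summary of any given segment $T(x)\setminus T(y)$ in $O(k^3)$ time.
\end{lemma}

\begin{proof}
If $y$ is a child of $x$, Lemma~\ref{lem:pruned} gives such a summary in
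$O(k^3)$ time. If $c$ lies strictly between $x$ and $y$, we can \emph{compose}
summaries of $T(x)\setminus T(c)$ and $T(c)\setminus T(y)$ into one of
$T(x)\setminus T(y)$ in $O(k^3)$ time: glue them into a graph with at most $3k$
vertices, and shrink it.

Take a centroid decomposition of $T$. That is, choose a node whose removal leaves
components of at most half the size, and recurse on these components. This takes
$O(n\log n)$ time and has $O(\log n)$ levels. Let $P_c$ be the subtree in which
$c$ was chosen. For every $w\in P_c$ that is a strict ancestor or strict
descendant of $c$ in $T$, compute a summary of the segment between $w$ and $c$.
If we proceed in order of distance from $c$, each of these needs one
parent--child summary and at most one composition. The total time is
$O(k^3n\log n)$.

We store this summary at $w$, in a slot indexed by the level of $c$, as an
adjacency matrix whose rows and columns follow the sorted order of
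$\adh(w)\cup\adh(c)$. No vertex names are stored, since they can be recovered
from $w$ and $c$. A slot thus has $4k^2$ bits. A node lies in at most one $P_c$
per level, so its slots occupy $O(k^2\log n)$ bits, which is $O(k^2)$ words.

Given $x$ and $y$, let $c$ be their lowest common ancestor in the recursion tree.
Then $x,y\in P_c$, and $c$ lies on the $x$--$y$ path of $T$. If $c\in\{x,y\}$,
the required summary is stored. Otherwise we read the summaries of
$T(x)\setminus T(c)$ and $T(c)\setminus T(y)$ bit by bit, and compose them.
\end{proof}

\subsection{Data structure}

The oracle consists of the decomposition, the structures of
Lemmas~\ref{lem:pruned} and~\ref{lem:segment}, and a depth-first search forest
$D$ of $G$. All trees are equipped for ancestor queries.

Every edge of $G$ joins a vertex to one of its ancestors in $D$. So the neighbors
of a subtree $D(c)$ that lie outside it are strict ancestors of $c$. We store a
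list $\low(c)$ of the $k+1$ highest of these neighbors, or all of them if there
are fewer. The lists are computed bottom-up: $\low(c)$ consists of the $k+1$
highest strict ancestors of $c$ that are adjacent to $c$ or occur in the list of
a child. With sorting, this takes $O(kn\log n)$ time and $O(kn)$ space.

Altogether the space is $O(k^2n)$ and the preprocessing time is
$k^{O(k^2)}n+O(m+k^3n\log n)$.

\section{Updates and queries}\label{sec:ops}

\subsection{Update phase}

\begin{lemma}\label{lem:whole}
Given $W\subseteq V$ with $|W|\le2k$, we can compute in $O(k^4)$ time a summary
of $V(T)$ on a set of $O(k^2)$ vertices that contains $W$.
\end{lemma}

\begin{proof}
Let $Y$ consist of the root $r$, the nodes $x_w$ for $w\in W$, and all their
pairwise lowest common ancestors. Then $Y$ is closed under $\lca$ and has $O(k)$
nodes. For $y\in Y\setminus\{r\}$, let $p(y)$ be the nearest strict ancestor of
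$y$ in $Y$, and put $z(y)=\dir(p(y),y)$. For $x\in Y$, put
$Z_x=\{z(y):p(y)=x\}$. All of this takes $O(k^2)$ time.

The nodes $z(y)$ are distinct. Indeed, if $z(y)=z(y')$, then $\lca(y,y')$ is a
node of $Y$ on the path from $z(y)$ to $y$, so it equals $y$, and by symmetry it
equals $y'$. Hence, for $x\in Y$, the set $T(x)$ is the disjoint union of
$T(x)\setminus T(Z_x)$ and the sets $T(z(y))\setminus T(y)$ and $T(y)$ over all
$y$ with $p(y)=x$. Unfolding this from the root partitions $V(T)$ into
\begin{itemize}
\item the pruned subtrees $R_x=T(x)\setminus T(Z_x)$ for $x\in Y$, and
\item the segments $T(z(y))\setminus T(y)$ for $y\in Y\setminus\{r\}$ with
$z(y)\ne y$.
\end{itemize}

Summarize $R_x$ on $B_x=\partial R_x\cup\{w\in W:x_w=x\}$ by
Lemma~\ref{lem:pruned}. Since $\sum_x|Z_x|=O(k)$ and $\sum_x|B_x|=O(k^2)$, this
takes $O(k^4)$ time in total. Summarize the $O(k)$ segments by
Lemma~\ref{lem:segment}, also in $O(k^4)$ time. By Lemma~\ref{lem:glue}, the
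union of all these graphs is the required summary.
\end{proof}

\paragraph{The update.}
Given $S$, let $X$ be the set of vertices outside $S$ that are the parent in $D$
of a vertex of $S$. Then $|X|\le k$. Apply Lemma~\ref{lem:whole} to $W=S\cup X$
to get a graph $H$, and label each vertex of $X$ by its component in
$H\setminus S$. By (a) and (b), two vertices of $X$ have the same label if and
only if they are connected in $G\setminus S$.

Call the components of $D\setminus S$ \emph{fragments}. For $u\notin S$, the root
$\rho(u)$ of the fragment of $u$ can be found in $O(k)$ time. It is $\dir(s,u)$
in $D$, where $s$ is the deepest failed ancestor of $u$, or the root of the tree
containing $u$ if there is no such $s$. We record $\rho(v)$ for each $v\in X$,
and flag the vertices of $S$.

The update takes $O(k^4)$ time. Its working space is $O(k^2n)$, because each
graph it builds has at most $n$ vertices and these graphs have $O(k^2)$ vertices
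in total.

\subsection{Query phase}

Call a fragment \emph{internal} if it contains a vertex of $X$, and give it the
label of that vertex. This is well defined because fragments are connected in
$G\setminus S$. The next observation is from~\cite{Kos23}.

\begin{lemma}\label{lem:fragment}
Let $C$ be a fragment with root $c$ that is not internal. If
$\low(c)\subseteq S$, then $C$ is a component of $G\setminus S$. Otherwise, every
$w\in\low(c)\setminus S$ has a neighbor in $C$ and lies in an internal fragment.
\end{lemma}

\begin{proof}
If a vertex outside $S$ has a failed descendant, then its fragment is internal:
it contains the parent of the first failed vertex on the way down. So $c$ has no
failed descendant, and $C=D(c)$.

If $\low(c)\subseteq S$, the list has at most $k$ entries, so it includes all
neighbors of $C$ outside $C$. Then $C$ is a component of $G\setminus S$.
Otherwise, any $w\in\low(c)\setminus S$ is a strict ancestor of $c$ with a
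neighbor in $C$. The parent of $c$ has failed, since $c$ is the root of a
fragment, and this parent is a descendant of $w$. So the fragment of $w$ is
internal.
\end{proof}

\paragraph{The query.}
If a query vertex has failed, we answer no. Otherwise we label each query vertex
$u$ as follows. Compute $c=\rho(u)$ and compare it with the at most $k$ recorded
roots.
\begin{enumerate}
\item If the fragment of $u$ is internal, take its label.
\item If not, and some $w\in\low(c)$ has not failed, compute $\rho(w)$ and take
the label of the internal fragment of $w$.
\item Otherwise, take $c$ itself as the label, distinct from all labels used for
$X$.
\end{enumerate}
By Lemma~\ref{lem:fragment}, in the first two cases $u$ receives the label of a
vertex of $X$ connected to it in $G\setminus S$. In the third case the component
of $u$ is the fragment with root $c$, which avoids $X$. So two vertices are
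connected in $G\setminus S$ exactly when their labels agree. Computing a label
takes $O(k)$ time. This proves Theorem~\ref{thm:main}.\qed

\section{Discussion and open problems}\label{sec:open}

Two of the three questions raised in~\cite{LLPSW26} remain open.
\begin{enumerate}
\item \textbf{Preprocessing polynomial in $k$.}
Theorem~\ref{thm:kor} is the one deep result that we use, and the only source of
the term $k^{O(k^2)}n$. Our argument needs only adhesions of size $O(k)$ and
property (U) with a threshold of $O(k)$, since other constants merely change
where the searches stop. Computing such a decomposition in
$\widetilde O(m\cdot\poly(k))$ time would therefore give the same bound for
preprocessing.
\item \textbf{Faster updates.}
An update runs $O(k^2)$ searches, each of cost $O(k^2)$. Can its total cost be
reduced to $O(k^2)$ with no dependence on $n$?
\end{enumerate}

\begin{thebibliography}{LLPSW26}
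\small

\bibitem[AS87]{AS87}
N.~Alon and B.~Schieber.
Optimal preprocessing for answering on-line product queries.
Technical Report 71/87, Tel Aviv University, 1987.

\bibitem[BF04]{BF04}
M.~A. Bender and M.~Farach-Colton.
The level ancestor problem simplified.
\emph{Theoretical Computer Science}, 321(1):5--12, 2004.

\bibitem[BFSW26]{BFSW26}
S.~Bhattacharya, E.~Farokhnejad, T.~Saranurak, and H.~Wang.
Connectivity oracles under vertex failures via a simple and fast low-degree
Steiner forest decomposition.
arXiv:2609.02388, 2026.

\bibitem[BS19]{BS19}
J.~van den Brand and T.~Saranurak.
Sensitive distance and reachability oracles for large batch updates.
In \emph{FOCS}, 2019.

\bibitem[Cha87]{Cha87}
B.~Chazelle.
Computing on a free tree via complexity-preserving mappings.
\emph{Algorithmica}, 2:337--361, 1987.

\bibitem[CIP16]{CIP16}
K.~Chatterjee, R.~Ibsen-Jensen, and A.~Pavlogiannis.
Optimal reachability and a space-time tradeoff for distance queries in
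constant-treewidth graphs.
In \emph{ESA}, 2016.

\bibitem[DP20]{DP20}
R.~Duan and S.~Pettie.
Connectivity oracles for graphs subject to vertex failures.
\emph{SIAM Journal on Computing}, 49(6):1363--1396, 2020.

\bibitem[HT84]{HT84}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
\emph{SIAM Journal on Computing}, 13(2):338--355, 1984.

\bibitem[Kor25]{Kor25}
T.~Korhonen.
Linear-time algorithms for $k$-edge-connected components, $k$-lean tree
decompositions, and more.
In \emph{STOC}, 2025. arXiv:2411.02658.

\bibitem[Kos23]{Kos23}
E.~Kosinas.
Connectivity queries under vertex failures: not optimal, but practical.
In \emph{ESA}, 2023. arXiv:2305.01756.

\bibitem[LLPSW26]{LLPSW26}
X.~Li, Y.~Long, D.~Pidugu, T.~Saranurak, and B.~Wang.
Connectivity oracle under vertex failures by shortcutting unbreakable
decomposition.
In \emph{ICALP}, 2026. Theorem and problem numbers refer to the full version,
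arXiv:2605.07168.

\bibitem[LS22]{LS22}
Y.~Long and T.~Saranurak.
Near-optimal deterministic vertex-failure connectivity oracles.
In \emph{FOCS}, 2022. arXiv:2205.03930.

\bibitem[LW24]{LW24}
Y.~Long and Y.~Wang.
Better decremental and fully dynamic sensitivity oracles for subgraph
connectivity.
In \emph{ICALP}, 2024.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of
a $k$-connected graph.
\emph{Algorithmica}, 7:583--596, 1992.

\bibitem[PSSTV22]{PSSTV22}
M.~Pilipczuk, N.~Schirrmacher, S.~Siebertz, S.~Toru\'nczyk, and A.~Vigny.
Algorithms and data structures for first-order logic with connectivity under
vertex failures.
In \emph{ICALP}, 2022. arXiv:2111.03725.

\end{thebibliography}

\end{document}
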